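\documentclass[preprint,sort]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{con}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{frontmatter}

\title{On independent spanning trees of highly connected infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the independent spanning tree conjecture fails in locally finite graphs for every $k\ge 3$, which answers a question of Monteiro. In fact no amount of connectivity forces three edge independent spanning trees. For graphs with at most countably many ends we prove that edge connectivity $4$ does force three such trees, and that $4$ is best possible.
\end{abstract}

\begin{keyword}
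infinite graph theory \sep independent spanning trees \sep ends \sep ear decomposition
\MSC[2020] 05C63 \sep 05C05 \sep 05C40
\end{keyword}

\end{frontmatter}

\section{Introduction}

Spanning trees $T_1,\dots,T_k$ with a common root $r$ are \emph{edge independent} if, for every vertex $v$, the paths $vT_1r,\dots,vT_kr$ are pairwise edge disjoint. They are \emph{independent} if these paths are also internally disjoint. The following conjecture asks for a simultaneous version of Menger's theorem.

\begin{con}[Itai and Rodeh \cite{IR}, Zehavi and Itai \cite{ZI}]
\label{conj}
Every finite $k$-connected graph has $k$ independent spanning trees, and every finite $k$-edge connected graph has $k$ edge independent spanning trees, with any prescribed root.
\end{con}

Both parts hold for $k\le 4$, see \cite{IR,CM,ZI,CLY} for the first and \cite{IR,SS,HT} for the second. Huck \cite{Huck} proved the first part for all planar graphs.

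This paper starts from recent work of Monteiro \cite{Mon} on the infinite case. He showed that every locally finite $2$-connected graph has two independent end faithful spanning trees, and that there are three such trees if the graph is $3$-connected and chordal. He asked whether locally finite $3$-connected graphs have three independent spanning trees in general, and whether these can be taken to be end faithful \cite[Question 4.8]{Mon}.

The answer is negative even without end faithfulness, and even for planar graphs with one end.

\begin{theo}
\label{planar}
For every $k\ge3$ there is a one ended planar $k$-connected graph of bounded degree which does not have $k$ independent spanning trees for any root. For $k=3$ the graph can be chosen cubic, and then it does not have three edge independent spanning trees either.
\end{theo}

One might hope to compensate for this by raising the connectivity. The graphs which Aharoni and Thomassen \cite{AT} used to rule out two edge disjoint spanning trees show that this does not work.

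\begin{theo}
\label{nofunction}
For every $k\in\mathbb N$ there is a $k$-connected graph of bounded degree which does not have three edge independent spanning trees for any root.
\end{theo}

So for every $k\ge2$, the number of independent spanning trees that $k$-connectivity guarantees in locally finite graphs is exactly two.

The graphs in Theorem~\ref{nofunction} have uncountably many ends. Lehner \cite{Lehner} proved that a locally finite $2k$-edge connected graph with at most countably many ends has $k-1$ edge disjoint spanning trees. In such graphs edge connectivity $8$ therefore yields three edge independent spanning trees. Most of this paper is devoted to finding the exact threshold.

\begin{theo}
\label{main}
Every locally finite $4$-edge connected graph with at most countably many ends has three edge independent spanning trees with any prescribed root.
\end{theo}

By Theorem~\ref{planar} we cannot replace $4$ by $3$, and by Theorem~\ref{nofunction} we cannot drop the condition on the ends. Theorem~\ref{main} is not a packing result in disguise, since a $4$-edge connected graph need not have three edge disjoint spanning trees.

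The proof follows the strategy of \cite{Lehner}. The trees are built in a sequence of finite contractions. A path which runs through a contracted vertex leaves a \emph{gap}, and the limit is a spanning tree if no gap persists. Lehner closes gaps with a refinement of the finite tree packing theorem which provides a \emph{bypass} of one contracted vertex, and he treats the ends one at a time. We need a bypass statement for independent trees, Proposition~\ref{bypass}. Its finite ingredient is the method of non-separating ears due to Mondshein \cite{Mond} and to Cheriyan and Maheshwari \cite{CM}, combined with the $st$-numberings used in \cite{IR}. The examples in Theorem~\ref{planar} come from the same analysis: they contain a gap which every attempt at a bypass pushes further out.

\section{Basic Definitions and Facts}

Graphs may have parallel edges but no loops. We follow the terminology of \cite{Diestel}. For $S\subseteq V(G)$ let $\delta(S)=\delta_G(S)$ be the set of edges with exactly one endvertex in $S$. It is a \emph{bond} if both $G[S]$ and $G-S$ are connected. If $\delta(S)$ is finite, then each end $\omega$ \emph{lives in} exactly one of $S$ and its complement, namely the one containing tails of the $\omega$-rays.

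We use Menger's theorem, including its fan version, without further comment. We also need its extension to ends.

\begin{lem}[Bruhn and Stein {\cite[Lemma 10]{BS}}]
\label{mengerend}
Let $a$ be a vertex and $\omega$ an end of a locally finite graph. If every finite cut separating $a$ from $\omega$ has at least $k$ edges, then there are $k$ edge disjoint $\omega$-rays starting in $a$.
\end{lem}

The next fact is well known, see \cite{TW}.

\begin{lem}
\label{bonds}
For every $m\in\mathbb N$, each edge of a connected graph lies in only finitely many bonds with at most $m$ edges.
\end{lem}

\begin{proof}
A bridge lies in only one bond. Otherwise fix a cycle through the edge $e$. A bond containing $e$ contains a second edge of this cycle, and removing $e$ from it leaves a bond of $G-e$. The claim follows by induction on $m$.
\end{proof}

\begin{lem}
\label{nested}
Let $C_1\supseteq C_2\supseteq\dots$ be infinite vertex sets in a connected locally finite graph. If every $\delta(C_n)$ is finite and $\bigcap_n C_n=\emptyset$, then some end lives in all $C_n$.
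\end{lem}

\begin{proof}
Pick a vertex in each $C_n$. By the Star-Comb-Lemma \cite{Diestel} there is a comb with all its teeth among these vertices. Each $C_n$ contains all but finitely many of the teeth, and hence a tail of the spine.
\end{proof}

\section{Routings and Gaps}
\label{routings}

In Sections~\ref{routings} to~\ref{infinite} let $G$ be an infinite, locally finite, $4$-edge connected graph. We first describe the finite approximations of our three trees.

A \emph{region} is an infinite set $C\subseteq V(G)$ such that $\delta(C)$ is finite and $G[C]$ is $2$-edge connected. A \emph{labelling} of $C$ is a surjection $\ell\colon\delta(C)\to\{1,2,3\}$. A \emph{refinement} of $C$ is a partition of $C$ into finitely many singletons and regions.

A refinement of a labelled region $(C,\ell)$ defines a finite graph $H$, its \emph{minor}. To obtain $H$, contract each part in $G[C]$ to a vertex, add three \emph{terminals} $t_1,t_2,t_3$, and let each $e\in\delta(C)$ end in $t_{\ell(e)}$. We call the singletons the \emph{real} vertices of $H$ and the regions its \emph{contracted} vertices. An \emph{arc} is an edge together with a direction.

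\begin{defi}
A \emph{routing} of $(C,\ell)$ consists of a refinement and three sets $D_1,D_2,D_3$ of arcs of its minor with the following properties.
\begin{enumerate}
\item[(R1)] For each $i$, every real vertex is the tail of exactly one arc of $D_i$, every contracted vertex is the tail of at least one, and no terminal is the tail of any. Every arc whose tail is contracted lies in some $D_i$.
\item[(R2)] $D_i$ contains no directed cycle, not even the two directions of one edge. No arc of $D_i$ ends in a terminal other than $t_i$.
\item[(R3)] For a non-terminal $z$, let $A_i(z)$ be the set of all edges and all contracted vertices other than $z$ which lie on a directed path in $D_i$ starting at $z$. Then $A_1(z)$, $A_2(z)$ and $A_3(z)$ are pairwise disjoint.
\end{enumerate}
\end{defi}

By (R1) and (R3), each arc leaving a contracted vertex $x$ lies in exactly one $D_i$. This defines a labelling $\ell_x$ of the region $x$. Routings can be nested in the same way as spanning trees of contractions.

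\begin{lem}
\label{glue}
Let $x$ be a contracted vertex of a routing $(D_i)$ of $(C,\ell)$, and let $(D_i')$ be a routing of $(x,\ell_x)$. Replace $x$ by the parts of its refinement, and replace the arcs of $D_i$ with tail $x$ by $D_i'$. The result is a routing of $(C,\ell)$.
\end{lem}

\begin{proof}
Property (R1) is immediate. An arc of $D_i'$ which leaves $x$ has label $i$, so it was an arc of $D_i$. Hence contracting $x$ turns a directed walk in the new $i$-th set into a directed walk in $D_i$. This gives (R2), and it shows that such a walk cannot return to $x$ after leaving it.

If $z$ lies outside $x$, then the new set $A_i(z)$ consists of elements of the old one and possibly of edges and contracted vertices inside $x$. The latter occur only if $x$ was in $A_i(z)$, which happens for at most one $i$. If $z$ lies inside $x$, then the new set $A_i(z)$ is contained in $A_i'(z)\cup A_i(x)$, where $A_i'$ refers to $(D_i')$. The elements of $A_i'(z)$ lie inside $x$ or belong to $A_i(x)$. In both cases (R3) follows.
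\end{proof}

We refer to this operation as \emph{gluing}. It never changes the edges by which a real vertex is left.

\begin{defi}
A \emph{gap} is a tuple $(C,\ell,e,j)$ where $(C,\ell)$ is a labelled region, $e\in\delta(C)$ and $j\in\{1,2,3\}\setminus\{\ell(e)\}$. Its \emph{start} is the endvertex $w$ of $e$ in $C$. A routing of $(C,\ell)$ \emph{closes} the gap if $w$ is real and $A_j(w)$ contains no contracted vertex. A gap is \emph{persistent} if no routing closes it.
\end{defi}

If an arc of $D_j$ enters a contracted vertex $x$ along the edge $e$, then $\ell_x(e)\ne j$ by (R2). So $(x,\ell_x,e,j)$ is a gap, which we call a \emph{$j$-gap at $x$}.

\begin{lem}
\label{closing}
Let $z$ be a real vertex of a routing, and assume that no $j$-gap at a contracted vertex in $A_j(z)$ is persistent. Then after finitely many gluings $A_j(z)$ contains no contracted vertex.
\end{lem}

\begin{proof}
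Follow $D_j$ from $z$ up to the first contracted vertex $x$, and glue in a routing which closes the gap by which we entered. Now the path from $z$ crosses $x$ on real vertices and leaves it along an arc of the original set $D_j$. The next contracted vertex that it meets, if any, belongs to the original set $A_j(z)$, and we repeat the step there. By (R2) no contracted vertex is met twice.
\end{proof}

\section{Routings in Finite Graphs}
\label{finite}

In this section we construct routings of a given minor from ear decompositions. Let $F$ be a finite graph with three terminals $t_1,t_2,t_3$. We say that $F$ \emph{has fans} if each non-terminal vertex is joined to $t_1$, $t_2$ and $t_3$ by three paths which share only that vertex. Assume that $F$ has fans, and let $\{j,c,h\}=\{1,2,3\}$.

An \emph{ear} of a set $M\subseteq V(F)$ is a path $P=p_1\dots p_m$ in $F-M$ such that $p_1$ is adjacent to some $s\in M$ and $p_m$ is adjacent to some $s'\in M\setminus\{s\}$. Here $m=1$ is allowed. We call $M$ \emph{linked} if $t_j,t_c\in M$ and every other vertex of $M$ lies on a $t_j$-$t_c$-path in $F[M]$. Equivalently, $F[M]+t_jt_c$ is $2$-connected or has only two vertices. Adding an ear to a linked set therefore gives a linked set.

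A linked set $M$ is \emph{admissible} if $t_h\notin M$ and $F-M$ is connected. Since $F$ has fans, both $\{t_j,t_c\}$ and $V(F)\setminus\{t_h\}$ are admissible. The following lemma is a relative form of the non-separating ear decompositions of \cite{Mond,CM}.

\begin{lem}
\label{ear}
Let $M\subsetneq M'$ be admissible. Then $M$ has an ear $P$ in $M'\setminus M$ such that
\begin{enumerate}
\item[(i)] $M\cup P$ is admissible,
\item[(ii)] if $P$ has more than one vertex, then $P$ is induced and each of its vertices has exactly two neighbours in $M\cup P$, and
\item[(iii)] each vertex of $P$ has a neighbour outside $M\cup P$.
\end{enumerate}
\end{lem}

\begin{proof}
There is an ear in $M'\setminus M$ because $M'$ is linked. Choose such an ear $P=p_1\dots p_m$ so that the component $K$ of $F-(M\cup P)$ containing $t_h$ is as large as possible, and subject to this so that $m$ is minimal. Let $s$ and $s'$ be as in the definition of an ear.

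No proper subset of $V(P)$ carries an ear, which gives (ii). For $m\ge2$, property (iii) follows because every non-terminal has at least three neighbours. For $m=1$ it holds because $F-M$ is connected.

It remains to show that $F-(M\cup P)=K$. Let $S$ be the set of vertices of $P$ with a neighbour in $K$. It is non-empty since $F-M$ is connected. As $K$ contains $V(F)\setminus M'$, every ear avoiding $K$ lies in $M'\setminus M$. So by the choice of $P$,
\begin{equation}
\label{contains}
\text{every ear of $M$ which avoids $K$ contains all of $S$.}
\end{equation}
Suppose that there is a vertex $x\notin M\cup P\cup K$. Take its fan and stop each of the three paths at its first vertex in $M\cup S$. These paths avoid $K$ and end in three distinct vertices. We distinguish three cases.
\begin{itemize}
\item[--] If two of the paths end in $M$, they yield an ear which avoids $S$.
\item[--] Suppose that they end in $p_a$, $p_b$ and $p_d$ with $a<b<d$. Then $p_1\dots p_a$, $p_d\dots p_m$ and the paths to $p_a$ and $p_d$ together contain an ear which avoids $p_b$.
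\item[--] Suppose that they end in $p_a$, $p_b$ and $s''\in M$ with $a<b$. If $s''\neq s$, then $p_1\dots p_a$ and the paths to $p_a$ and $s''$ yield an ear which avoids $p_b$. Otherwise $s''\ne s'$, and symmetrically we find an ear which avoids $p_a$.
\end{itemize}
Each case contradicts \eqref{contains}.
\end{proof}

Now let $H$ be the minor of a refinement. Its \emph{expansion} $F$ arises by replacing each real vertex $x$ by a complete graph $K_x$ which has one vertex for each edge at $x$, and attaching each of these edges to its own vertex of $K_x$. We call the vertices of $K_x$ \emph{half edges}. Note that $|K_x|\ge4$ and that each half edge has exactly one neighbour outside $K_x$. Every edge of $H$ is also an edge of $F$. In particular every arc of $H$ has a tail and a head in $F$.

\begin{prop}
\label{finiterouting}
Assume that the expansion $F$ has fans. Let $w$ be a real and $v$ a contracted vertex. Let $Q$ be a $t_j$-$t_c$-path in $F$ which meets $K_w$, and let $B\subseteq V(F)\setminus V(Q)$ be a connected set containing $t_h$ and $v$. Then the refinement has a routing with $v\notin A_j(w)$.
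\end{prop}

\begin{proof}
Let $M^*$ be the set of vertices lying on $t_j$-$t_c$-paths in $F-B$. This set is linked, meets $K_w$ and avoids $B$. Consider a vertex $x\notin M^*\cup B$ and the two paths of its fan which lead to $t_j$ and $t_c$. If both met $M^*$ before $B$, they would give an ear of $M^*$ through $x$ in $F-B$, forcing $x\in M^*$. So $x$ is joined to $B$ in $F-M^*$. Hence $M^*$ is admissible.

Lemma~\ref{ear} now gives a chain
\[
\{t_j,t_c\}=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_n=V(F)\setminus\{t_h\}
\]
which includes $M^*$, and in which each step adds an ear satisfying (i) to (iii). Let $\tau(p)$ be the least $i$ with $p\in M_i$, and put $\tau(t_h)=\infty$. By (iii), every non-terminal has a neighbour with a larger value of $\tau$.

Let $x$ be a real vertex and consider the first ear $P$ which meets $K_x$. A half edge on $P$ has only one neighbour outside $K_x$, so $P$ contains at least two vertices of $K_x$. By (ii) it contains exactly two, which we call the \emph{first pair} of $K_x$. Every other vertex of $K_x$ is adjacent to both of them, so by (ii) it is added later as an ear on its own.

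We define an injective function $\sigma\colon M_n\to[0,1]$, starting with $\sigma(t_j)=0$ and $\sigma(t_c)=1$. When an ear is added, choose its two attachments $s,s'$ and give it values strictly between $\sigma(s)$ and $\sigma(s')$ which change monotonically from $s$ to $s'$. If the ear is one of the later vertices of some $K_x$, we use the first pair of $K_x$ as attachments.

For a real vertex $x$, name the first pair $x^j,x^c$ so that $\sigma(x^j)<\sigma(x^c)$, and let $x^h\in K_x$ maximise $\tau$. Put $\tau(x)=\tau(x^j)$. Then $\tau(x^h)>\tau(x)$. For a contracted vertex $x$ put $x^j=x^c=x^h=x$. In both cases every vertex $p$ of $F$ representing $x$ satisfies
\begin{equation}
\label{between}
\tau(x)\le\tau(p)\le\tau(x^h)\qquad\text{and}\qquad\sigma(x^j)\le\sigma(p)\le\sigma(x^c).
\end{equation}

An arc of $H$ with non-terminal tail $x$, whose head in $F$ is $p$, is put into
\begin{itemize}
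\item[--] $D_h$ if it starts at $x^h$ and $\tau(p)>\tau(x^h)$,
\item[--] $D_j$ if it starts at $x^j$, $\tau(p)\le\tau(x)$ and $\sigma(p)<\sigma(x^j)$,
\item[--] $D_c$ if it starts at $x^c$, $\tau(p)\le\tau(x)$ and $\sigma(p)>\sigma(x^c)$.
\end{itemize}
The ear through $x^j$ and $x^c$ provides arcs of $D_j$ and $D_c$ with tail $x$. A neighbour of $x^h$ with larger $\tau$ does not represent $x$, and so it provides an arc of $D_h$. A half edge lies on only one edge of $H$, and every arc leaving a contracted vertex falls into one of the three cases. Thus (R1) holds.

By \eqref{between}, the value $\tau(x^h)$ strictly increases along $D_h$. Similarly $\sigma(x^j)$ strictly decreases along $D_j$, and $\sigma(x^c)$ strictly increases along $D_c$. Along $D_j$ and $D_c$ the value $\tau(x)$ does not increase. In view of the values at the terminals this gives (R2).

For a non-terminal $z$ of $H$ consider the pairwise disjoint sets
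\begin{align*}
U_h&=\{p : \tau(p)>\tau(z)\},\\
U_j&=\{p : \tau(p)\le\tau(z),\ \sigma(p)<\sigma(z^j)\},\\
U_c&=\{p : \tau(p)\le\tau(z),\ \sigma(p)>\sigma(z^c)\}.
\end{align*}
By the monotonicity above, each arc on a directed path in $D_i$ from $z$ has its head in $U_i$ and its tail in $U_i\cup\{z^i\}$. Moreover $z^i\notin U_{i'}$ for $i'\neq i$. So no edge and no contracted vertex lies in both $A_i(z)$ and $A_{i'}(z)$, which is (R3).

Finally, $M^*$ meets $K_w$ and does not contain $v$. Hence $\tau(w)<\tau(v)$, and therefore $v\notin A_j(w)$.
\end{proof}

\section{Results for Locally Finite Graphs}
\label{infinite}

We now prove Theorem~\ref{main}. The first three lemmas of this section supply the refinement, the path $Q$ and the set $B$ required by Proposition~\ref{finiterouting}. Together they give a bypass of one prescribed end. If there are only countably many ends, this is enough to rule out persistent gaps.

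We begin by showing that three rays in one end can be rerouted through a common vertex. This step fails in cubic graphs.

\begin{lem}
\label{crossing}
Let $X$ be a finite set of edges, let $\omega$ be an end, and let $x_1,x_2,x_3$ be the first vertices of three edge disjoint $\omega$-rays in $G-X$. Then for some vertex $y$ the graph $G-X$ contains paths from $y$ to $x_1$, $x_2$ and $x_3$ and an $\omega$-ray starting in $y$, all four of them edge disjoint.
\end{lem}

\begin{proof}
Let $G_0$ be the component of $G-X$ containing the rays. Call $S\subseteq V(G_0)$ \emph{bad} if $|\delta_{G_0}(S)|\le3$ and $\omega$ does not live in $S$. We first find a vertex $y$ of $G_0$ which lies in no bad set.

A vertex in a bad set also lies in a bad set $S$ for which $\delta_{G_0}(S)$ is a bond. To see this, pass to the component of the bad set containing the vertex, and then add all components of its complement in which $\omega$ does not live. Let $Y$ be the set of vertices of $G_0$ incident with $X$. Both sides of the bond meet $Y$ because $G$ is $4$-edge connected. So the bond contains an edge of a fixed finite tree in $G_0$ which contains $Y$. By Lemma~\ref{bonds} there are only finitely many such sets $S$. The end $\omega$ lives in the complement of their union, and we choose $y$ there.

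Let $G_1$ arise from $G_0$ by adding a vertex $s$ and edges $sx_1,sx_2,sx_3$. If $y\in S\subseteq V(G_0)$ and $|\delta_{G_1}(S)|\le3$, then $\omega$ lives in $S$ by the choice of $y$. The three rays then show that $|\delta_{G_1}(S)|=3$. Hence there are three edge disjoint $y$-$s$-paths, which we direct towards $s$.

Let $S$ be the set of vertices that can be reached from $y$ without traversing an edge of these paths in its given direction. Then $s\notin S$, and every edge of $\delta_{G_1}(S)$ lies on one of the paths and is directed out of $S$. So there are exactly three such edges, and $\omega$ lives in $S$.

Delete the vertices of the three paths, and let $K$ be the component of the remainder in which $\omega$ lives. Since $S$ meets $K$, there is an augmenting path from $y$ to $K$, which we stop at its first vertex in $K$. Augmenting along it gives four edge disjoint paths from $y$. Three of them end in $s$ and one ends in $K$, and none uses an edge of $K$. Remove $s$ from the first three and extend the last one by an $\omega$-ray in $K$.
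\end{proof}

\begin{lem}
\label{trails}
Let $(C,\ell,e,j)$ be a gap with start $w$, and let $\omega$ be an end living in $C$. The two labels other than $j$ can be named $c$ and $h$ so that there are edge disjoint trails $Q$ and $B$ as follows.
\begin{enumerate}
\item[(i)] $Q$ is finite and passes through $w$. Its first and last edges lie in $\delta(C)$ and have labels $j$ and $c$. Its other edges lie in $G[C]$.
\item[(ii)] $B$ starts with an edge of $\delta(C)$ with label $h$, continues in $G[C]$, and has an $\omega$-ray as a tail.
\end{enumerate}
\end{lem}

\begin{proof}
Call a non-empty set $T\subseteq C$ \emph{small} if $|\delta_{G[C]}(T)|\le2$ and $\omega$ does not live in $T$. Since $G[C]$ is $2$-edge connected, submodularity shows that the union of two intersecting small sets is small.

We claim that there are edges $e_1,e_2,e_3\in\delta(C)$ with $\ell(e_i)=i$ whose endvertices in $C$ do not lie in a common small set. Suppose not, and fix one triple with labels $1,2,3$. Every edge of $\delta(C)$ forms such a triple with two of the fixed edges. Taking the union of the corresponding small sets, we get a small set $T$ which contains all vertices of $C$ incident with $\delta(C)$. But then $C\setminus T$ is non-empty and $|\delta_G(C\setminus T)|\le2$, a contradiction.

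Add a vertex $a$ to $G[C]$ and let $e_1,e_2,e_3$ end in $a$. By the claim, every finite cut separating $a$ from $\omega$ has at least three edges. Lemma~\ref{mengerend} yields edge disjoint $\omega$-rays $R_1,R_2,R_3$, where $R_i$ starts with $e_i$ and continues in $G[C]$.

Take two edge disjoint paths in $G[C]$ from $w$ to the union of these rays, each stopped at its first vertex on a ray. If $w$ lies on a ray, both paths are trivial. There are three cases.
\begin{itemize}
\item[--] One of the paths ends on $R_{\ell(e)}$. Then we replace the initial segment of this ray by $e$ and that path.
\item[--] Both paths end on the same ray. Then we reroute this ray through $w$ along them.
\item[--] Otherwise one path ends on $R_j$ and the other on $R_c$, where $c\notin\{j,\ell(e)\}$. Together with initial segments of these two rays they form $Q$. We put $B=R_{\ell(e)}$ and are done.
\end{itemize}
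In the first two cases we have three edge disjoint infinite trails, one for each label, and one of them passes through $w$. Choose $c\ne j$ so that this trail has label $j$ or $c$.

Split the trail with label $i$ into a non-trivial finite trail $I_i$ and an $\omega$-ray starting in a vertex $x_i\in C$. Do this so that $w$ lies on $I_j$ or $I_c$. Apply Lemma~\ref{crossing} with $X=\delta(C)\cup E(I_1)\cup E(I_2)\cup E(I_3)$. Everything it provides lies in $G[C]$. Let $Q$ consist of $I_j$, the paths from $y$ to $x_j$ and $x_c$, and $I_c$. Let $B$ consist of $I_h$, the path from $y$ to $x_h$, and the ray from $y$.
\end{proof}

\begin{lem}
\label{refinement}
Let $(C,\ell)$ be a labelled region and let $W_0\subseteq C$ be finite. Then $C$ has a refinement in which all vertices of $W_0$ are real and whose expansion has fans.
\end{lem}

\begin{proof}
Choose a finite set $W\subseteq C$ which contains $W_0$ and all vertices of $C$ incident with $\delta(C)$, and for which $G[W]$ is $2$-edge connected. Such a set is obtained by joining one vertex to each required vertex by two edge disjoint paths in $G[C]$.

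Only finitely many edges leave $C\setminus W$. Each component of $G[C\setminus W]$ is incident with one of them, and so is each side of each bridge of $G[C\setminus W]$. Hence this graph has finitely many components and finitely many bridges. Deleting the bridges leaves finitely many components, and the infinite ones are regions. These regions and the singletons of all other vertices of $C$ form our refinement. Let $H$ be its minor and $F$ its expansion.

By Menger's theorem it suffices to show that if $Z\subseteq V(F)$ and $|Z|\le2$, then every component $S$ of $F-Z$ contains a terminal. Suppose that $S$ does not. Let $\hat S$ be the set of vertices of $H$ represented in $S$. It is connected, and every edge of $H$ leaving $\hat S$ has, as an edge of $F$, an endvertex in $Z$. At least four edges leave $\hat S$ because $G$ is $4$-edge connected.

Assume first that $\hat S\cap W=\emptyset$. Then $\hat S$ sends no edge to a terminal. It sends at most one edge to any contracted vertex outside $\hat S$, because such edges are bridges of $G[C\setminus W]$. So each element of $Z$ accounts for at most one edge leaving $\hat S$, a contradiction. The same contradiction arises if $Z$ consists of two half edges.

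In the remaining case $\hat S$ meets $W$ and $Z$ contains at most one half edge. Then $W\subseteq\hat S$ since $G[W]$ is $2$-edge connected. Three edges from $W$ to $t_1$, $t_2$ and $t_3$ leave $\hat S$, and they are disjoint in $F$. This forces $|Z|\ge3$.
\end{proof}

We can now state our counterpart of Lehner's bypass lemma.

\begin{prop}
\label{bypass}
Let $(C,\ell,e,j)$ be a gap with start $w$, let $u\in C$, and let $\omega$ be an end living in $C$. Then $(C,\ell)$ has a routing in which $u$ and $w$ are real and $\omega$ does not live in any contracted vertex in $A_j(w)$.
\end{prop}

\begin{proof}
Take $Q$ and $B$ from Lemma~\ref{trails}. Apply Lemma~\ref{refinement}, where $W_0$ consists of $u$ and the vertices of $Q$ in $C$. Let $v$ be the contracted vertex in which $\omega$ lives.

The half edges along $Q$, together with $t_j$ and $t_c$, form a $t_j$-$t_c$-path in the expansion which meets $K_w$. The half edges and contracted vertices along $B$, together with $t_h$, form a connected set containing $v$. These two sets are disjoint because $Q$ and $B$ are edge disjoint and $Q$ meets no contracted vertex. Now apply Proposition~\ref{finiterouting}.
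\end{proof}

So far the number of ends has played no role. It enters in the next lemma.

\begin{lem}
\label{nopersistent}
If $G$ has at most countably many ends, then there is no persistent gap.
\end{lem}

\begin{proof}
Let $(C,\ell,e,j)$ be a persistent gap with start $w$. Given an end $\omega$ and a vertex $u$ of $G$, we claim that there is a persistent gap on a region $C'\subseteq C\setminus\{u\}$ in which $\omega$ does not live.

We may assume that $u\in C$ and that $\omega$ lives in $C$, since otherwise we can replace them by a vertex and an end for which this is true. Take the routing from Proposition~\ref{bypass}. By Lemma~\ref{closing}, some $j$-gap at a contracted vertex $C'\in A_j(w)$ is persistent. This region has the required properties.

Enumerate the vertices as $u_1,u_2,\dots$ and the ends as $\omega_1,\omega_2,\dots$, with repetitions allowed. The claim yields regions $C_1\supseteq C_2\supseteq\dots$ such that $u_n\notin C_n$ and $\omega_n$ does not live in $C_n$. This contradicts Lemma~\ref{nested}.
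\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For finite graphs the statement is known \cite{SS,HT}, so assume that the graph is infinite. Let $V$ be its vertex set and $r$ the root. Join a new vertex $r'$ to $r$ by four parallel edges, and call the resulting graph $G$. It is $4$-edge connected and $V$ is a region of it. Choose any labelling of the four new edges. The refinement $\{V\}$ has a routing, in which $D_i$ consists of the edges with label $i$.

Enumerate the pairs $(z,j)\in V\times\{1,2,3\}$ and treat them in turn. If $z$ lies in a contracted vertex of the current routing, we make it real by gluing in a routing from Proposition~\ref{bypass}, applied to an arbitrary gap and end of that region. By Lemmas~\ref{closing} and~\ref{nopersistent}, finitely many further gluings remove all contracted vertices from $A_j(z)$. From then on $D_j$ leads from $z$ to $t_j$ along a fixed finite path.

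In the limit every $z\in V$ has exactly one outgoing arc for each $j$, and following these arcs leads to $r'$ in finitely many steps. So they form spanning trees $T_1,T_2,T_3$ of $G$. The three paths from a vertex $z$ to $r'$ are all present in one of our routings, so they are edge disjoint by (R3). The vertex $r'$ is a leaf attached to $r$ in each tree. Deleting it gives the required trees.
\end{proof}

\section{Persistent Gaps in Planar Graphs}
\label{plane}

In a planar graph a bypass may be impossible, because paths which avoid each other have to be nested. The following lemma makes this precise.

\begin{lem}
\label{quadrant}
Let $G$ be a graph with root $r$. Let $G'\subseteq G-r$ be a subgraph drawn without crossings in the closed quadrant $[0,\infty)^2$. Assume that $G'$ has vertices $s_i$ at $(i-1,0)$ for $1\le i\le m$ and vertices $z_n$ at $(0,n)$ for $n\ge1$ such that
\begin{enumerate}
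\item[(i)] $z_1z_2\dots$ is a ray whose vertices have degree $k$ in $G$, and
\item[(ii)] every path in $G$ from some $z_n$ to $r$ meets $S=\{s_1,\dots,s_m\}$, and runs in $G'$ until it first does so.
\end{enumerate}
Then $G$ does not have $k$ independent spanning trees rooted at $r$.
\end{lem}

\begin{proof}
Suppose that $T_1,\dots,T_k$ are such trees. The $k$ paths from $z_n$ use all $k$ edges at $z_n$. So there is an index $c_n$ such that $R_n=z_nT_{c_n}r$ starts with the edge $z_nz_{n+1}$. Let $s_{\iota(n)}$ be the first vertex of $R_n$ in $S$. Note that $R_n-z_n=z_{n+1}T_{c_n}r$.

If $c_{n+1}=c_n$, then $R_{n+1}=R_n-z_n$ and so $\iota(n+1)=\iota(n)$. If $c_{n+1}\neq c_n$, then by independence $R_n-z_n$ and $R_{n+1}-z_{n+1}$ share only the root. Hence $G'$ contains disjoint paths from $z_{n+1}$ to $s_{\iota(n)}$ and from $z_{n+2}$ to $s_{\iota(n+1)}$. The vertices $z_{n+2},z_{n+1},s_1,\dots,s_m$ lie on the boundary of the quadrant in this order, so $\iota(n+1)>\iota(n)$.

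Since $\iota\le m$, the sequence $c_n$ is eventually constant. For large $n$ the finite path $R_n$ then contains all of $z_n,z_{n+1},\dots$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
We build a plane tree with finite levels $L_0,L_1,\dots$, where $L_0$ is a single vertex. The leftmost vertex of each level $L_n$ with $n\ge1$ gets $k-2$ children, and every other vertex gets $k$ children. Let $G$ arise from this tree by joining consecutive vertices of each level. Then $G$ is planar, has bounded degree and has one end. The leftmost vertex of $L_n$ has degree $k$ for $n\geq1$.

We claim that every vertex $x$ is the start of $k$ rays which share only $x$. If $x$ has $k$ children, follow the tree from each of them. Otherwise $x$ is the leftmost vertex of some $L_n$. We get $k-2$ rays through its children, and one more by following the tree from its right neighbour $y$. The last ray goes to the parent of $x$. If $n=1$ it continues to the third vertex of $L_1$. If $n\geq2$ it continues to the right neighbour of the parent, and then to a child of that vertex other than $y$. From there it follows the tree.

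After deleting fewer than $k$ vertices, all sufficiently high levels are intact and form a connected subgraph. By the claim every remaining vertex is still joined to this subgraph. So $G$ is $k$-connected.

Given a root $r$, choose a level $L_q$ beyond the one containing $r$. Lemma~\ref{quadrant} applies to the subgraph induced by $\bigcup_{n\ge q}L_n$, where $S=L_q$ and $z_n$ is the leftmost vertex of $L_{q+n}$.

For the cubic example take three disjoint rays $a_1a_2\dots$, $b_1b_2\dots$ and $c_1c_2\dots$. Add the edges $a_ib_{2i-1}$ and $c_ib_{2i}$ for all $i$, and a vertex $o$ adjacent to $a_1$, $b_1$ and $c_1$. This graph is cubic and planar, and it has one end.

To see that it is $3$-edge connected, it suffices to consider cuts with a finite side $T\neq\emptyset$. If $o\in T$, each of the three rays from $o$ contributes an edge to $\delta(T)$. Otherwise each ray meeting $T$ contributes two edges. If only one ray meets $T$, one of the added edges is a third. So the graph is $3$-edge connected and, being cubic, $3$-connected.

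For any root and sufficiently large $q$, Lemma~\ref{quadrant} applies to the subgraph induced by the tails from $a_q$, $b_{2q}$ and $c_q$. Here $(s_1,s_2,s_3)=(a_q,b_{2q},c_q)$ and $z_n=a_{q+n}$. In a cubic graph edge disjoint paths have no common inner vertex, so edge independent spanning trees would be independent.
\end{proof}

\begin{rem}
The half grid $\mathbb Z\times\mathbb N$ is another $3$-connected graph without three independent spanning trees. In Lemma~\ref{quadrant}, let $S$ consist of three sides of a large rectangle which surrounds the root and stands on the bottom row. Let the $z_n$ run along the bottom row, away from the rectangle.
\end{rem}

\section{The Construction of Aharoni and Thomassen}

The graph in this section is a minor variation of the one in \cite{AT}, as presented in \cite{Lehner}. What we add is the observation that each single spanning tree already contains an obstruction. The following proposition implies Theorem~\ref{nofunction}, since two further paths from $z$ would both have to use $f$.

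\begin{prop}
\label{single}
For every $k\ge3$ there is a $k$-connected graph $G$ of bounded degree with the following property. For every root $r$ and every spanning tree $T$ there are a vertex $z\neq r$ and an edge $f$ such that every $z$-$r$-path which is edge disjoint from $zTr$ contains $f$.
\end{prop}

\begin{proof}
Let $H$ be a finite $k$-connected graph with vertices $u_1,\dots,u_k,w_1,w_2$ at pairwise distance at least $2k$. For instance, the $k$-th power of a long path will do.

Let $G_0$ be a copy of $H$, said to be of \emph{level} $0$. To obtain $G_{n+1}$ from $G_n$, take a new copy $H_P$ of level $n+1$ for every path $P=v_0\dots v_k$ in a copy of level $n$. Insert its vertex $u_i$ as a subdividing vertex into the edge $v_{i-1}v_i$. Vertices inserted into the same edge are kept distinct and are ordered arbitrarily. Each copy is subdivided in only one step, so there is a limit graph $G$, and it has bounded degree.

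Every vertex of $G$ is an original vertex of exactly one copy, and every edge lies in the subdivision of exactly one copy. This defines levels for vertices and edges.

We show by induction that $G_n$ is $k$-connected. Delete fewer than $k$ vertices from $G_{n+1}$. The remaining vertices of $G_n$ lie in one component, because $G_{n+1}$ contains a subdivision of $G_n$. What remains of a copy $H_P$ is connected. It is joined to that component by one of the $k$ disjoint paths from $u_i$ to $v_i$ along the subdivided path $P$. So $G_{n+1}$ is $k$-connected. As $G$ contains a subdivision of every $G_n$, it is $k$-connected as well.

Now let $r$ be an original vertex of a copy $H'$ of level $m$. One of the vertices $w_1,w_2$ of $H'$, say $w$, has distance at least $k$ from $r$ in $H'$. Let $n\geq m$ be the largest level of an edge of $wTr$. We claim that $wTr$ contains the whole subdivision of some path $P$ of length $k$ in a copy of level $n$.

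Since $wTr$ has no edge of level $n+1$, it follows each subdivided edge of level $n$ that it enters to the other end. If $n=m$, its initial segment runs in the subdivision of $H'$ from $w$ to $r$ or to some $u_i$. If $n>m$, then a subdivided copy of level $n$ contains neither $w$ nor $r$. So a maximal non-trivial segment of $wTr$ in such a copy joins two of the vertices $u_i$. In both cases the segment corresponds to a path of length at least $k$ in the copy, which proves the claim.

Let $X$ be the set of vertices of $H_P$ and of all copies attached to it, directly or indirectly, in later steps. Then $r\notin X$. The cut $\delta(X)$ consists of the edges of the subdivided path $P$ at the vertices $u_1,\dots,u_k$ of $H_P$. Let $z$ be the first of these vertices on $wTr$, and let $f$ be the edge of $wTr$ preceding $z$. Every edge of $\delta(X)$ except $f$ lies on $zTr$, and every $z$-$r$-path meets $\delta(X)$.
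\end{proof}

Our results leave two questions about graphs with countably many ends. We do not know whether the trees in Theorem~\ref{main} can be chosen end faithful. We also do not know whether $4$-connectivity yields three independent spanning trees in such graphs. Lemma~\ref{crossing} lets two paths cross in a vertex, so the second question needs a different kind of bypass. Conjecture~\ref{conj} itself is not affected by our examples.

\end{document}
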